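\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\qfor}{\quad\text{for }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of divided differences]{Zeros of divided differences: entire functions of order one, minimal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Langley conjectured that $(f(z+1)-f(z))/f(z)$ has infinitely many zeros whenever $f$ is a {\tef} of order less than~$1$. We prove this conjecture and show that it remains true for order~$1$, minimal type, which is best possible. For order less than~$1$ we also show that~$0$ cannot have deficiency~$1$ for any transcendental divided difference $\Delta^nf/f$. The proofs apply Beurling's minimum modulus estimate, and its analogue for several subharmonic functions, on bounded ranges of radii, with a level that depends on the range.
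\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $f$ be a {\tef} and define its forward differences by
\[
\Delta f(z)=f(z+1)-f(z)\quad\text{and}\quad \Delta^{n+1}f=\Delta(\Delta^nf),\qfor n\in\N.
\]
This paper concerns the zeros of the {\it divided differences} $\Delta^nf/f$. In particular, we settle a conjecture of Bergweiler and Langley \cite{BL} that $\Delta f/f$ has infinitely many zeros whenever $f$ has order less than~$1$.

We write $M(r)=\max_{|z|=r}|f(z)|$. The {\it order} $\rho(f)$ and {\it lower order} $\lambda(f)$ are the upper and lower limits of $(\log\log M(r))/\log r$ as $r\to\infty$, and $f$ has {\it order at most~$1$, minimal type}, if
\begin{equation}\label{mintype}
\log M(r)=o(r)\quad\text{as }r\to\infty.
\end{equation}
We use the standard notation of Nevanlinna theory \cite{H64}. In particular,
\[
\delta(0,G)=1-\limsup_{r\to\infty}\frac{N(r,1/G)}{T(r,G)}
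\]
is the deficiency of~$0$ for a meromorphic function~$G$.

If \eqref{mintype} holds, then $\Delta f$ is a {\tef} with the same property, so it has infinitely many zeros. The question is whether almost all of these can be cancelled by zeros of~$f$. Cancellation occurs when $f$ vanishes along strings $\zeta,\zeta+1,\ldots,\zeta+k$; see \cite{CS} for results under additional hypotheses on the zeros. For derivatives the answer is known: by work of Clunie, Eremenko and Rossi \cite{CER} and Hinchliffe \cite{Hi}, the function $f'/f$ has infinitely many zeros if $\liminf_{r\to\infty}T(r,f)/r=0$. For differences, Bergweiler and Langley proved the following \cite[Theorems~1.2 and~1.3]{BL}.

\begin{theorem}\label{known}
Let $f$ be a {\tef}.
\begin{itemize}
\item[(a)] If $\rho(f)<1/2$, $n\in\N$ and $\Delta^nf/f$ is transcendental, then $\Delta^nf/f$ has infinitely many zeros.
\item[(b)] There is an absolute constant $\delta_0>0$ such that, if $\rho(f)<1/2+\delta_0$, then $\Delta f/f$ has infinitely many zeros.
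\end{itemize}
\end{theorem}

Part~(a) comes from the $\cos\pi\rho$ theorem. Part~(b) uses an estimate of Miles and Rossi \cite{MR}, and the proof gives a value of $\delta_0$ smaller than $10^{-5}$. The conjecture is stated in \cite{BL} immediately after this result. As far as we know, the range of orders has not since been enlarged without extra hypotheses; for related work on meromorphic functions, see \cite{La}.

Our main result proves the conjecture under the weaker assumption \eqref{mintype}.

\begin{theorem}\label{main1}
Let $f$ be a {\tef} of order at most~$1$, minimal type. Then $\Delta f/f$ has infinitely many zeros.
\end{theorem}

{\it Remarks}\; 1. The growth condition is sharp. For any $\eps>0$, the function $f(z)=1+e^{\eps z}$ has order~$1$ and type~$\eps$, and
\[
\frac{\Delta f(z)}{f(z)}=\frac{(e^\eps-1)e^{\eps z}}{1+e^{\eps z}}
\]
is transcendental and has no zeros.

2. By a linear change of variable, the step~$1$ can be replaced by any non-zero complex number.

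For slightly smaller growth we obtain a quantitative result, which applies to differences of all orders.

\begin{theorem}\label{main2}
Let $f$ be a {\tef} of lower order~$\lambda$, let $n\in\N$, and suppose that $G=\Delta^nf/f$ is transcendental. Suppose also that either
\begin{itemize}
\item[(a)] $\lambda<1$ and \eqref{mintype} holds; or
\item[(b)] $\lambda<(2+\sqrt2)/4=0.853\ldots$.
\end{itemize}
Then $\delta(0,G)\le1-\eta$, where $\eta>0$ depends only on~$\lambda$. In particular, $G$ has infinitely many zeros.
\end{theorem}

{\it Remarks}\; 1. Case~(a) includes all functions of order less than~$1$, so it extends Theorem~\ref{known}, part~(a), from $\rho(f)<1/2$ to $\rho(f)<1$.

2. If $\liminf_{r\to\infty}T(r,f)/r=0$, then $\Delta f/f$ is transcendental \cite[Lemma~2.1]{BL}. So, for $n=1$, that hypothesis is automatically satisfied.

3. In case~(b) the order of $f$ may be infinite. We do not know whether the constant $(2+\sqrt2)/4$ can be increased.

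At one step in each proof we use an estimate of Beurling, as Nicks, Rippon and Stallard do in \cite[proof of Theorem~1.2]{NRS}. They apply it on a single bounded range of radii, to $\log|f|$ minus a level chosen to suit that range. A similar localisation helps here for the following reason. If $G$ has few zeros, then $1/G$ is large on a substantial set, and there $f$ should be nearly constant. If one constant served for a whole tract of $1/G$, then $f$ and $1/G$ would have disjoint tracts, which is incompatible with \eqref{mintype}. However, differences approximate derivatives only outside an exceptional set, across which the constant may change; a difficulty of this kind is noted at the end of \cite{BL}. We therefore work on one range of radii at a time, and take as our level the value of $\log M(r)$ at the inner radius. After rescaling and passing to a limit, the part of $\log^+|1/G|$ supported below this level turns out to be subharmonic.

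The other ingredients have well-known sources. We use Carleman's method \cite[Chapter~8]{H89} in the energy form of Alt, Caffarelli and Friedman \cite{ACF}, and scaling limits of subharmonic functions as in \cite{Az}. The use of such limits to turn smallness of a derivative into local constancy follows Eremenko \cite{Er}. Local constancy on a set meeting every circle does not by itself force fast growth, as the recent counterexample of Eremenko and Zhang \cite{EZ} to a conjecture of Fuchs shows.

In Section~\ref{subh} we collect the results on subharmonic functions that we need. Theorem~\ref{main2} is proved in Section~\ref{deficiency}, and Theorem~\ref{main1}, which needs a finer argument, in Section~\ref{endpoint}.

\section{Subharmonic functions with disjoint supports}\label{subh}

We write $D(r)=\{z:|z|<r\}$, with $D(\infty)=\C$, and
\[
B(r,u)=\max_{|z|=r}u(z),\quad I(r,u)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta,\quad E(r,u)=\int_{D(r)}|\nabla u|^2\,dA.
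\]
The letters $c$ and $C$ denote positive absolute constants, not always the same. We use the following standard facts; see \cite[Section~3.2]{Ho} and \cite[Chapters~1, 4 and~7]{HKM}.

\begin{itemize}
\item[(S1)] Let $u_j$ be subharmonic and locally uniformly bounded above in $D(R)$, where $1<R\le\infty$, with $B(1,u_j)$ bounded below. Then a subsequence converges in $L^1_\loc$ to a subharmonic function~$U$. For any such convergent sequence, the Riesz masses are locally uniformly bounded, $\nabla u_j\to\nabla U$ in $L^1_\loc$, and $B(t,u_j)\to B(t,U)$ for $0<t<R$.
\item[(S2)] A locally bounded subharmonic function $w$ lies in $W^{1,2}_\loc$ and satisfies
\begin{equation}\label{weak}
\int\nabla w\cdot\nabla\phi\,dA\le0
\end{equation}
for all compactly supported $\phi\in W^{1,2}$ with $\phi\ge0$. It is absolutely continuous on almost every circle $|z|=t$, and $\nabla w=0$ almost everywhere on each level set. If $w\ge0$, then $B(t,w)\le3I(2t,w)$.
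\end{itemize}
Recall also that an inequality between two subharmonic functions holds everywhere if it holds almost everywhere.

We need Beurling's estimate \cite[page~95]{Be} in the following form; see also \cite[Lemma~2.1]{NRS}.

\begin{lemma}\label{Beur}
Let $w\ge0$ be subharmonic in $D(R)$ and let $0<r<s<R$. If $w$ has a zero on the circle $|z|=t$ for almost all $t\in(r,s)$, then
\[
B(s,w)\ge\tfrac12(s/r)^{1/2}B(r,w).
\]
\end{lemma}

In particular, taking $r=s/16$ gives
\begin{equation}\label{Beur2}
B(s,w)\le2\bigl(B(s,w)-B(s/16,w)\bigr).
\end{equation}
This will allow us to estimate the height of a subharmonic function above a level without knowing the value of that level.

The next two lemmas are versions of Carleman's method. We include proofs, since our functions need not be continuous.

\begin{lemma}\label{energy}
Let $w\ge0$ be subharmonic in $D(R)$.
\begin{itemize}
\item[(a)] If $2t<R$, then $E(t,w)\le CB(2t,w)^2$.
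\item[(b)] If $4t<R$ and $w$ has a zero on $|z|=s$ for almost all $s\in(2t,4t)$, then $B(t,w)^2\le CE(4t,w)$.
\item[(c)] Put $X=t\,\partial w/\partial r$ and $Y=\partial w/\partial\theta$ on $|z|=t$. For almost all $t\in(0,R)$ and all $\alpha\ge0$,
\[
tE'(t,w)-2\alpha E(t,w)\ge\int_0^{2\pi}\bigl((X-\alpha w)^2+Y^2-\alpha^2w^2\bigr)\,d\theta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For part~(a), take $\phi=\phi_0^2w$ in \eqref{weak}, where $\phi_0$ is supported in $D(2t)$, equals~$1$ on $D(t)$ and satisfies $|\nabla\phi_0|\le2/t$. This gives $E(t,w)\le4\int w^2|\nabla\phi_0|^2\,dA$.

In part~(b), for almost all $s\in(2t,4t)$ we have
\[
B(t,w)^2\le9I(s,w)^2\le18\pi\int_0^{2\pi}\Bigl|\frac{\partial w}{\partial\theta}(se^{i\theta})\Bigr|^2d\theta,
\]
and we integrate with respect to $ds/s$.

For part~(c), take $\phi=\phi_0w$, where $\phi_0$ is radial and decreases linearly from~$1$ to~$0$ on $t\le|z|\le t+\eps$. Letting $\eps\to0$ gives $E(t,w)\le\int wX\,d\theta$ for almost all~$t$. Since $tE'(t,w)=\int(X^2+Y^2)\,d\theta$, the result follows.
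\end{proof}

Recall Wirtinger's inequality: if $g$ is absolutely continuous on an interval of length~$\ell$ and vanishes at both ends, then $\int g'^2\ge(\pi/\ell)^2\int g^2$.

\begin{lemma}\label{several}
Let $w_1,\ldots,w_m$, where $m\ge2$, be non-negative subharmonic functions in $D(R)$ such that $w_iw_k=0$ almost everywhere for $i\ne k$, and $B(r,w_i)>0$ for each~$i$.
\begin{itemize}
\item[(a)] Each $w_i$ has a zero on $|z|=t$ for almost all $t\in(r,R)$.
\item[(b)] If $p_i>0$, $\sum p_i=1$ and $\kappa=\frac12(\sum\sqrt{p_i})^2$, then
\[
\prod_{i=1}^mB(s,w_i)^{p_i}\ge c\Bigl(\frac s{8r}\Bigr)^{\kappa}\prod_{i=1}^mB(r,w_i)^{p_i},\qfor 8r\le s<R.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For almost all $t\in(r,R)$, the sets $\{\theta:w_i(te^{i\theta})>0\}$ are open, non-empty and disjoint. This proves part~(a). Let $\theta_i(t)$ denote their measures, so $\sum\theta_i(t)\le2\pi$. By Lemma~\ref{energy}, parts~(b) and~(c), and the Wirtinger and Cauchy--Schwarz inequalities,
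\[
\sum_ip_i\frac{tE'(t,w_i)}{E(t,w_i)}\ge\sum_i\frac{2\pi p_i}{\theta_i(t)}\ge2\kappa
\]
for almost all $t\in(4r,s/2)$. Now integrate over this interval and apply Lemma~\ref{energy}, parts~(a) and~(b).
\end{proof}

Our last lemma produces functions with disjoint supports. It takes the place of an argument with fine components (compare \cite{Fu}). Throughout the paper we put
\[
\psi(x)=1\ \text{ for }x\le0,\qquad \psi(x)=(1-2x)^+\ \text{ for }x\ge0,
\]
so $\psi(x)=0$ for $x\ge1/2$.

\begin{lemma}\label{split}
Let $V\ge0$ be subharmonic in $D(R)$.
\begin{itemize}
\item[(a)] If $\gamma\ge0$ is bounded and measurable, and $\nabla(\gamma V)=\gamma\nabla V$ in the sense of distributions, then $\gamma V$ agrees almost everywhere with a subharmonic function.
\item[(b)] If $U$ is subharmonic in $D(R)$ and $V\nabla U=0$ almost everywhere, then part~(a) applies to $\gamma=\psi(U-\sigma)$, for every $\sigma\in\R$.
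\end{itemize}
\end{lemma}

\begin{proof}
(a) The functions $\gamma V$ and $1/\max\{V,\eps\}$, where $\eps>0$, are locally bounded and lie in $W^{1,2}_\loc$. Hence so does their product $y=\gamma\min\{V/\eps,1\}$, and
\[
\nabla y=\eps^{-1}\gamma\,\mathbf 1_{\{V<\eps\}}\nabla V.
\]
Let $\phi\ge0$ be smooth with compact support. Since $\nabla V\cdot\nabla y\ge0$, it follows from \eqref{weak} that
\[
\int y\,\nabla V\cdot\nabla\phi\,dA\le\int\nabla V\cdot\nabla(\phi y)\,dA\le0.
\]
Now let $\eps\to0$. As $\nabla V=0$ almost everywhere on $\{V=0\}$, we obtain $\int\nabla(\gamma V)\cdot\nabla\phi\,dA\le0$, as required.

(b) Here $\gamma=1-2(U-\sigma)^++2(U-\sigma-\frac12)^+$ is bounded and lies in $W^{1,2}_\loc$. By the chain rule $V\nabla\gamma=0$, so $\nabla(\gamma V)=\gamma\nabla V$.
\end{proof}

We always identify $\gamma V$ with its subharmonic representative.

\section{Proof of Theorem~\ref{main2}}\label{deficiency}

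In this section $f$ is a {\tef} for which $G=\Delta^nf/f$ is transcendental. Put
\[
H=1/G,\qquad a(r)=T(r,H),\qquad b(r)=\log M(er)-\log M(r).
\]
The functions $a$ and $b$ are continuous and non-decreasing, and
\begin{equation}\label{slope}
\log M(t)-\log M(s)\le b(t)\log(t/s),\qfor 0<s<t,
\end{equation}
since $\log M(r)$ is convex in $\log r$. As $G$ and $f$ are transcendental, $a(r)/\log r\to\infty$ and $b(r)\to\infty$ as $r\to\infty$. Also $a(r)\le2\log M(r+n)+O(1)$, so
\begin{equation}\label{absize}
\max\{a(r),b(r)\}\le3\log M(er),\qfor r\text{ sufficiently large}.
\end{equation}

Given a sequence $r_j\to\infty$, we write $a_j=a(r_j)$, $b_j=b(r_j)$ and
\begin{equation}\label{uj}
u_j(z)=\frac{\log|f(r_jz)|-\log M(r_j)}{b_j}.
\end{equation}
Thus $B(1,u_j)=0$ and $B(e,u_j)=1$. The following lemma says that, in the limit, $f$ is locally constant where $H$ is large.

\begin{lemma}\label{flat}
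Let $1<K\le\infty$ and suppose that $b_j=o(r_j)$. Let $v_j$ be subharmonic in $D(K)$, with
\[
0\le v_j(z)\le\frac{\log^+|H(r_jz)|}{a_j}.
\]
If $u_j$ and $v_j$ converge in $L^1_\loc(D(K))$ to subharmonic functions $U$ and $V$, then $V\nabla U=0$ almost everywhere.
\end{lemma}

\begin{proof}
Put $f_j(z)=f(r_jz)$ and $L_j=f_j'/(b_jf_j)=2\,\partial u_j/\partial z$. By (S1), we have $L_j\to L=2\,\partial U/\partial z$ in $L^1_\loc$. By the continuity of translation in $L^1$, it follows that
\[
\xi_j(z)=\frac1\pi\int_{|\omega|<2}|L_j(z+\omega/b_j)-L_j(z)|\,dA(\omega)\to0\quad\text{in }L^1_\loc.
\]
Also, $f_j$ has $O(b_j)$ zeros in each compact subset of $D(K)$, so the points of such a subset lying within $2/b_j$ of a zero form a set of area $O(1/b_j)$.

After passing to a subsequence, almost every $z\in D(K)$ therefore has the following properties: $L_j(z)\to L(z)\in\C$, $\xi_j(z)\to0$, $v_j(z)\to V(z)$ and, for large~$j$, there are no zeros of $f_j$ within $2/b_j$ of~$z$. Fix such a $z$ and put
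\[
F_j(\zeta)=f_j(z+\zeta/b_j)/f_j(z).
\]
Then $F_j'(\zeta)/F_j(\zeta)=L_j(z+\zeta/b_j)$. By the mean value property, this differs from $L_j(z)$ by at most $\xi_j(z)$ when $|\zeta|\le1$. Hence $F_j(\zeta)\to e^{L(z)\zeta}$ uniformly for $|\zeta|\le1$. Since $\eps_j=b_j/r_j\to0$, we deduce that
\[
\eps_j^{-n}G(r_jz)=\int_{[0,1]^n}F_j^{(n)}\bigl(\eps_j(s_1+\cdots+s_n)\bigr)\,ds_1\cdots ds_n\to L(z)^n.
\]
If $V(z)>0$, then $|G(r_jz)|\le\exp(-\frac12V(z)a_j)$ for large~$j$. This is $o(r_j^{-n})$, because $a_j/\log r_j\to\infty$. Hence $L(z)=0$.
\end{proof}

Next we show that, on a range of radii where $G$ has few zeros, $a$ and $b$ cannot both grow slowly.

\begin{lemma}\label{local}
There is an absolute constant $c_1>0$ with the following property. Let $K\ge200$ and let $r_j\to\infty$ satisfy
\[
b_j=o(r_j),\quad N(Kr_j,H)\le\tfrac12a_j,\quad\frac{a(Kr_j)}{a_j}\to a_*<\infty,\quad\frac{b(Kr_j)}{b_j}\to b_*<\infty.
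\]
If $p,q>0$, $p+q=1$ and $\kappa=\frac12(\sqrt p+\sqrt q)^2$, then $a_*^pb_*^q\ge c_1K^\kappa$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the finite Blaschke product for the disc $D(K)$ whose zeros are the poles of $H(r_jz)$ in that disc, counted with multiplicity. Then
\[
v_j(z)=\frac{\log^+|H(r_jz)\Pi_j(z)|}{a_j}
\]
is subharmonic in $D(K)$ and at most $\log^+|H(r_jz)|/a_j$. In particular, $I(t,v_j)\le a(Kr_j)/a_j$ for $t<K$. The mean of $\log|\Pi_j|$ over the unit circle is $N(r_j,H)-N(Kr_j,H)$, so
\[
a_jI(1,v_j)\ge T(r_j,H)-N(Kr_j,H)\ge\tfrac12a_j.
\]

By these estimates, \eqref{slope} and (S1), we may assume that $u_j\to U$ and $v_j\to V$ in $L^1_\loc(D(K))$. With $s=K/4$, we have
\[
B(1,U)=0,\quad B(e,U)=1,\quad B(s,U)-B(s/16,U)\le b_*\log16,
\]
and
\[
B(1,V)\ge\tfrac12,\quad B(s,V)\le3a_*.
\]
By Lemmas~\ref{flat} and~\ref{split}, the functions
\begin{equation}\label{w12}
w_1=\psi(U)V\quad\text{and}\quad w_2=(U-\tfrac12)^+
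\end{equation}
are subharmonic, and clearly $w_1w_2=0$ almost everywhere. Since $U\le0$ in $D(1)$, we have $w_1=V$ there. So
\begin{equation}\label{w12size}
B(e,w_1)\ge B(1,V)\ge\tfrac12\quad\text{and}\quad B(e,w_2)=\tfrac12.
\end{equation}

Now $w_1\le V$, so $B(s,w_1)\le3a_*$. Since $s/16>e$, Lemma~\ref{several}, part~(a), allows us to apply \eqref{Beur2} to $w_2$, and this gives $B(s,w_2)\le6b_*$. The result follows from Lemma~\ref{several}, part~(b), with $r=e$, since $\kappa\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
In case~(a) take $p=q=1/2$, so that $\kappa=1$. In case~(b) take $p=\sin^2(\pi/8)$ and $q=\cos^2(\pi/8)$, so that
\[
\kappa=q=(2+\sqrt2)/4.
\]
In both cases $\lambda<\kappa$. Put $\mu=(\lambda+\kappa)/2$, choose $K\ge200$ such that $c_1K^\kappa>K^\mu$, and let $\eta=\frac12K^{-\mu/p}$.

The function $\Psi(r)=a(r)^pb(r)^q/r^\mu$ is continuous and positive for large~$r$, and $\liminf_{r\to\infty}\Psi(r)=0$ by \eqref{absize}. We claim that there is a sequence $r_j\to\infty$ such that
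\begin{equation}\label{peak}
\Psi(Kr_j)\le\min\{\Psi(r_j),1\}.
\end{equation}
Indeed, given a large $R$, choose $R'>KR$ such that $\Psi(R')$ is less than~$1$ and less than the minimum of $\Psi$ on $[R,KR]$. Among the points $R'K^{-m}$, $m\ge0$, that lie in $[R,\infty)$, take one where $\Psi$ is least. It has the form $Kr$ with $r>R$, and this $r$ satisfies \eqref{peak}.

By \eqref{peak},
\begin{equation}\label{ratios}
\Bigl(\frac{a(Kr_j)}{a_j}\Bigr)^p\Bigl(\frac{b(Kr_j)}{b_j}\Bigr)^q\le K^\mu.
\end{equation}
Both ratios are at least~$1$, so both are bounded, and we may assume that they converge. Next, $b_j=o(r_j)$. In case~(a) this follows from \eqref{mintype} and \eqref{absize}. In case~(b) it holds because \eqref{peak} gives $b_j^q\le(Kr_j)^\mu$ for large~$j$, and $\mu<q$.

Suppose that $\delta(0,G)>1-\eta$. Then, for large~$j$,
\[
N(Kr_j,H)\le\eta\,a(Kr_j)\le\eta K^{\mu/p}a_j=\tfrac12a_j.
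\]
So Lemma~\ref{local} and \eqref{ratios} give $c_1K^\kappa\le K^\mu$, contrary to the choice of~$K$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{endpoint}

The loss of a constant factor in Lemma~\ref{local} is too great for functions of minimal type. We now need an estimate which loses only a constant over an arbitrarily long range of radii.

Throughout this section we assume that $f$ satisfies \eqref{mintype} and, for a contradiction, that $G=\Delta f/f$ has only finitely many zeros. Since $G$ is transcendental \cite[Lemma~2.1]{BL}, we can use the notation of Section~\ref{deficiency} with $n=1$. By \eqref{absize}, both $a(r)$ and $b(r)$ are $o(r)$.

We first define two subharmonic functions. Choose $R_0\ge2$ such that all poles of $H$ lie in $D(R_0)$, and then $C_0\ge1$ such that $|H(z)|<C_0|z|^3$ for $|z|=R_0$. Put
\[
v(z)=\log^+\frac{|H(z)|}{C_0|z|^3}\ \text{ for }|z|\ge R_0,\qquad v(z)=0\ \text{ for }|z|<R_0,
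\]
and let $\Omega=\{z:v(z)>0\}$. Then $v$ is continuous and subharmonic in $\C$ and, for large~$r$,
\begin{equation}\label{vmean}
(1-o(1))a(r)\le I(r,v)\le a(r).
\end{equation}

The second function is the average
\[
u(z)=\int_0^1\log|f(z+s)|\,ds.
\]
This is continuous and subharmonic in~$\C$. It is harmonic outside the union $S$ of the segments $[\zeta-1,\zeta]$, where $f(\zeta)=0$. Outside $S$ we have the exact relation
\[
\exp\Bigl(2\frac{\partial u}{\partial z}\Bigr)=\exp\int_0^1\frac{f'(z+s)}{f(z+s)}\,ds=1+G(z).
\]
On $\Omega$ we have $|G(z)|<|z|^{-3}\le1/8$, so $2\,\partial u/\partial z$ lies within $2|z|^{-3}$ of $2\pi i\Z$. Therefore
\begin{equation}\label{dichotomy}
|\nabla u(z)|\le2|z|^{-3}\quad\text{or}\quad|\nabla u(z)|\ge6,\qfor z\in\Omega\setminus S.
\end{equation}
Let $\Omega_1$ be the subset of $\Omega\setminus S$ on which the second alternative holds.

Next we choose the ranges of radii. The function
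\[
\Phi(r)=a(r)b(r)/r^2
\]
is continuous and positive for large~$r$, and tends to~$0$. Let $\Lambda\ge10^4$ be an absolute constant, to be fixed at the end of the proof. For large~$j$, let $P_j$ be the largest $r$ with $\Phi(r)=1/j$, and let $Q_j$ be the least $r>P_j$ with $\Phi(r)=1/(\Lambda j)$. Then $P_j\to\infty$, and $Q_j\ge100P_j$ because $ab$ is non-decreasing. Moreover,
\begin{equation}\label{doubling}
a(tr)b(tr)\le\Lambda t^2a(r)b(r),\qfor t\ge1,\ r\in[P_j,Q_j].
\end{equation}

Given any $r_j\in[P_j,Q_j]$, for infinitely many~$j$, define $u_j$ by \eqref{uj} and put
\[
u_j^*(z)=\frac{u(r_jz)-\log M(r_j)}{b_j}=\int_0^1u_j(z+s/r_j)\,ds,\qquad v_j(z)=\frac{v(r_jz)}{a_j}.
\]
By \eqref{slope}, \eqref{vmean} and \eqref{doubling}, the functions $u_j$ and $v_j$ are locally uniformly bounded above in~$\C$. So, along a subsequence,
\[
u_j\to U,\quad u_j^*\to U\quad\text{and}\quad v_j\to V\quad\text{in }L^1_\loc(\C).
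\]
We call $(U,V)$ a {\it limit pair at the radii} $r_j$. By the same estimates and Lemma~\ref{flat}, it satisfies
\begin{equation}\label{pair}
B(1,U)=0,\quad B(e,U)=1,\quad B(1,V)\ge1,\quad V\nabla U=0\ \text{ almost everywhere},
\end{equation}
and
\begin{equation}\label{pairgrowth}
B(t,U)B(t,V)=O(t^2\log t)\quad\text{as }t\to\infty.
\end{equation}

Our first lemma shows that a single level serves for the whole range $[P_j,Q_j]$. For large $t$ and $\sigma\in\R$, let
\[
\omega(t,\sigma)=\int_{\{\theta:\,u(te^{i\theta})>\sigma\}}v(te^{i\theta})^2\,d\theta\Big/\int_0^{2\pi}v(te^{i\theta})^2\,d\theta,
\]
and put $\sigma_j=B(P_j,u)+1$.

\begin{lemma}\label{level}
If $j$ is sufficiently large, then $\omega(t,\sigma_j)\le1/100$ for all $t\in[P_j,Q_j]$.
\end{lemma}

\begin{proof}
We have $\omega(P_j,\sigma_j-1)=0$, and $\sum_{m\ge0}(2^mP_j)^{-1/2}\le1$ for large~$j$. So it is enough to prove the following for large~$j$: if $r\in[P_j,Q_j]$, $\sigma\in\R$ and $\omega(r,\sigma)\le1/100$, then $\omega(t,\sigma+r^{-1/2})\le1/100$ for $r\le t\le2r$.

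Suppose that this is false. Then, for infinitely many~$j$, there exist $r_j\in[P_j,Q_j]$, $\tau_j\in[1,2]$ and $\sigma_j'\in\R$ such that
\begin{equation}\label{bad}
\omega(r_j,\sigma_j')\le1/100\quad\text{and}\quad\omega(\tau_jr_j,\sigma_j'+r_j^{-1/2})>1/100.
\end{equation}
Let $(U,V)$ be a limit pair at these radii. Put $x_j(z)=r_j^{1/2}(u(r_jz)-\sigma_j')$ and
\[
\gamma_{1,j}=\psi(x_j),\qquad\gamma_{2,j}=1-\psi(x_j-\tfrac12).
\]
Then $\gamma_{1,j}\gamma_{2,j}=0$. Also $\gamma_{1,j}=1$ where $x_j\le0$, and $\gamma_{2,j}=1$ where $x_j\ge1$.

Let $\gamma_j$ stand for either of these two sequences. We claim that
\begin{equation}\label{smallgrad}
v_j\nabla\gamma_j\to0\quad\text{in }L^1_\loc.
\end{equation}
Either $\gamma_j$ or $1-\gamma_j$ has the form $\chi_j(u(r_jz))$, where $\chi_j$ is Lipschitz, $0\le\chi_j\le1$ and $0\le\chi_j'\le2r_j^{1/2}$. For fixed $T>0$,
\[
\int_{D(T)\cap\{v_j>0\}}|\nabla\gamma_j|\,dA=\frac1{r_j}\int_{\Omega\cap D(Tr_j)}\chi_j'(u)|\nabla u|\,dA.
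\]
By \eqref{dichotomy}, the contribution of $\Omega\setminus\Omega_1$ to the right-hand side is $O(r_j^{-1/2})$. To treat $\Omega_1$, take a smooth $\phi\ge0$ with compact support which equals~$1$ on $D(T)$, and put $\phi_j(z)=\phi(z/r_j)$. On $\Omega_1$ we have $|\nabla u|\le|\nabla u|^2$. Applying \eqref{weak} to $u$ with the test function $\phi_j\chi_j(u)$ gives
\[
\int\phi_j\chi_j'(u)|\nabla u|^2\,dA\le\int|\nabla\phi_j||\nabla u|\,dA=b_j\int|\nabla\phi||\nabla u_j^*|\,dA=O(b_j).
\]
So the contribution of $\Omega_1$ is $O(b_j/r_j)=o(1)$. Since the $v_j$ are locally uniformly bounded, \eqref{smallgrad} follows.

We may assume that $\gamma_j\to\gamma$ in the weak* topology of $L^\infty$. Since $v_j\to V$ and $\nabla v_j\to\nabla V$ in $L^1_\loc$, it follows from \eqref{smallgrad} that $\nabla(\gamma V)=\gamma\nabla V$. Hence $\gamma V$ is subharmonic, by Lemma~\ref{split}. Also, $\gamma_jv_j$ is bounded in $W^{1,1}_\loc$, so $\gamma_jv_j\to\gamma V$ in $L^1_\loc$ by Rellich's theorem.

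We check that $\gamma V\not\equiv0$. Otherwise $\gamma\nabla V=0$, so $\gamma_j|\nabla v_j|\to0$ in $L^1_\loc$, and hence $\gamma_jv_j\to0$ in $W^{1,1}_\loc$. By the trace inequality, $I(\tau,\gamma_jv_j)\to0$ uniformly for $1\le\tau\le2$, and so the same is true of $I(\tau,\gamma_jv_j^2)$. But $I(\tau,v_j^2)\ge I(1,v_j)^2\to1$ by \eqref{vmean}. This contradicts \eqref{bad}, with $\tau=1$ for the sequence $\gamma_{1,j}$ and $\tau=\tau_j$ for the sequence $\gamma_{2,j}$.

We have thus obtained two subharmonic functions $V_1,V_2\not\equiv0$ with $0\le V_i\le V$ and $V_1V_2=0$ almost everywhere. Choose $\sigma$ so large that $U\le\sigma$ on a disc in which neither $V_1$ nor $V_2$ vanishes identically. By \eqref{pair} and Lemma~\ref{split}, part~(b), the three functions
\[
\psi(U-\sigma)V_1,\qquad\psi(U-\sigma)V_2,\qquad(U-\sigma-\tfrac12)^+
\]
are subharmonic, and their pairwise products vanish almost everywhere. None is identically zero, since $U$ is non-constant and hence unbounded above. We apply Lemma~\ref{several} with weights $\frac14,\frac14,\frac12$, for which $\kappa=\frac12(1+2^{-1/2})^2>1.4$. This gives $B(t,U)B(t,V)\ge t^{2.8}$ for large~$t$, which contradicts \eqref{pairgrowth}.
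\end{proof}

Now put $w=(u-\sigma_j)^+$. The supports of $v$ and $w$ may overlap. The next lemma shows that this does no harm, because the energy which $w$ uses on $\Omega_1$ outweighs the effect of the overlap.

\begin{lemma}\label{circle}
Let $j$ be sufficiently large. For almost all $t\in[P_j,Q_j]$, there exist $\alpha,\beta\ge0$ with $\alpha+\beta\ge2$ such that
\[
tE'(t,w)\ge2\alpha E(t,w)-13/t\quad\text{and}\quad tE'(t,v)\ge2\beta E(t,v).
\]
\end{lemma}

\begin{proof}
Put $g(\theta)=w(te^{i\theta})$ and $h(\theta)=v(te^{i\theta})$, and let $X$ and $Y=g'$ be as in Lemma~\ref{energy}, part~(c), for the function~$w$. By \eqref{mintype}, we may assume that
\[
0\le g\le\log M(t+1)\le t/100.
\]
Let $J=\{\theta:h(\theta)>0\}$, regarded as an open subset of the circle, and let $J_1$ be the set of $\theta\in J$ for which $te^{i\theta}\in\Omega_1$ and $g(\theta)>0$. By \eqref{dichotomy}, we have $X^2+Y^2\ge36t^2$ on $J_1$, and
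\begin{equation}\label{dbound}
d:=\int_J|Y|\,d\theta\le\int_{J_1}|Y|\,d\theta+4\pi t^{-2}.
\end{equation}
We call a component of $J$ {\it low} if it contains a zero of~$g$, and {\it high} otherwise. By Lemma~\ref{level}, the high components carry at most $1/100$ of $\int h^2$. In particular, there is a low component.

We first remove the variation of $g$ on~$J$. Take $\theta_0$ with $g(\theta_0)=0$ and put
\[
k(\theta)=\Bigl(\int_{[\theta_0,\theta]\setminus J}Y(x)\,dx-d\Bigr)^+,\qfor\theta_0\le\theta\le\theta_0+2\pi.
\]
The integral here differs from $g(\theta)$ by at most~$d$, so $0\le k\le g\le k+2d$. Hence $k$ vanishes at both endpoints and defines an absolutely continuous function on the circle. It is constant on each component of $J$ and zero on each low component, and $|k'|\le|Y|$ almost everywhere.

We claim that there exist $\alpha\in[0,2]$ and $\beta\ge0$ such that
\begin{equation}\label{wirt}
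\alpha+\beta\ge2,\qquad\int k'^2\ge\alpha^2\int k^2,\qquad\int h'^2\ge\beta^2\int h^2.
\end{equation}
If $J$ is the whole circle, then $k=0$ and we take $\alpha=2$, $\beta=0$. Otherwise, let $\ell$ be the greatest length of a low component. We apply Wirtinger's inequality to $h$ on each component of~$J$, and to $k$ on the complement of a longest low component. There are three cases.
\begin{itemize}
\item[(i)] If no high component is longer than~$\ell$, take $\beta=\pi/\ell$ and $\alpha=\min\{2,\pi/(2\pi-\ell)\}$. Then $\alpha+\beta\ge2$.
\item[(ii)] If $\ell\le0.9\pi$, take $\beta=\sqrt{0.99}\,\pi/\ell$ and $\alpha=\pi/(2\pi-\ell)$. Then
\[
\alpha+\beta\ge\sqrt{0.99}\Bigl(\frac1{0.9}+\frac1{1.1}\Bigr)>2.
\]
\item[(iii)] Otherwise, $\ell>0.9\pi$ and some high component is longer than~$\ell$. Then $\ell<\pi$, so we can take $\beta=\sqrt{0.99}$. Also $k'=0$ outside a set of measure at most $0.2\pi$, so
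\[
\max k^2\le\Bigl(\frac12\int|k'|\Bigr)^2\le0.05\pi\int k'^2.
\]
Since $k=0$ outside an arc of length at most $1.1\pi$, we have $\int k^2\le0.055\pi^2\int k'^2$. So we can take $\alpha=4/3$.
\end{itemize}
This proves \eqref{wirt}. The inequality for $v$ now follows from Lemma~\ref{energy}, part~(c).

It remains to deal with~$w$. We have $\int(g^2-k^2)\le8\pi d\,t/100$, and $k'=0$ almost everywhere on~$J$. So \eqref{wirt} gives
\[
\int_0^{2\pi}(Y^2-\alpha^2g^2)\,d\theta\ge\int_{J_1}Y^2\,d\theta-1.01\,td.
\]
On $J_1$ we have $\alpha g\le t/50\le\frac12(X^2+Y^2)^{1/2}$, and hence
\[
(X-\alpha g)^2+Y^2\ge\tfrac14(X^2+Y^2)\ge\tfrac32t|Y|.
\]
Therefore, by Lemma~\ref{energy}, part~(c), and \eqref{dbound},
\[
tE'(t,w)-2\alpha E(t,w)\ge\tfrac32t\int_{J_1}|Y|\,d\theta-1.01\,td\ge-\frac{4.04\pi}t\ge-\frac{13}t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We estimate the energies of $v$ and $w$ at the two ends of the range $[P_j,Q_j]$. The estimates hold for large $j$ in a suitable subsequence, and the constants $c$ and $C$ do not depend on~$\Lambda$.

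First, let $(U,V)$ be a limit pair at the radii $P_j$, and define $w_1$ and $w_2$ by \eqref{w12}. By \eqref{pair}, these are subharmonic and satisfy \eqref{w12size}. Hence, by Lemma~\ref{several}, part~(a), and Lemma~\ref{energy}, part~(b),
\[
E(4e,V)\ge E(4e,w_1)\ge c\quad\text{and}\quad E(4e,U^+)\ge E(4e,w_2)\ge c.
\]
Since $B(1,u_j^*)\to0$, we have $w(P_jz)/b(P_j)\to U^+(z)$ in $L^1_\loc$. The Dirichlet integral is scale invariant and lower semicontinuous, so
\begin{equation}\label{lower}
E(4eP_j,v)\ge c\,a(P_j)^2\quad\text{and}\quad E(4eP_j,w)\ge c\,b(P_j)^2\ge1.
\end{equation}

Next, let $(U,V)$ be a limit pair at the radii $Q_j$. By \eqref{pair} and convexity, $B(\frac12,U)-B(\frac1{32},U)\le\log16<3$, so
\[
B(Q_j/2,u)-B(Q_j/32,u)\le3b(Q_j).
\]
By Lemma~\ref{level}, the function $w$ has a zero on every circle $|z|=t$ with $P_j\le t\le Q_j$. So Beurling's estimate \eqref{Beur2} gives $B(Q_j/2,w)\le6b(Q_j)$. Also, $B(Q_j/2,v)\le3a(Q_j)$ by \eqref{vmean}. Hence, by Lemma~\ref{energy}, part~(a),
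\begin{equation}\label{upper}
E(Q_j/4,v)\le Ca(Q_j)^2\quad\text{and}\quad E(Q_j/4,w)\le Cb(Q_j)^2.
\end{equation}

Finally, Lemma~\ref{circle} and \eqref{lower} show that
\[
\frac d{dt}\log\bigl(E(t,v)E(t,w)\bigr)\ge\frac4t-\frac{13}{t^2},
\]
for almost all $t\in[4eP_j,Q_j/4]$. Integrating over this interval and using \eqref{lower} and \eqref{upper}, we obtain
\[
a(Q_j)b(Q_j)\ge c_2\Bigl(\frac{Q_j}{P_j}\Bigr)^2a(P_j)b(P_j),
\]
where $c_2>0$ is an absolute constant. In other words, $\Phi(Q_j)\ge c_2\Phi(P_j)$. But $\Phi(Q_j)=\Phi(P_j)/\Lambda$, so choosing $\Lambda>1/c_2$ gives a contradiction. Hence $\Delta f/f$ has infinitely many zeros.
\end{proof}

\end{document}
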